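# Tight Adaptivity Gaps for Stochastic Orienteering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the adaptivity gap of stochastic orienteering up to constant factors. For $n$ jobs, budget $B$ and $M\approx\min\{n,\log B\}$, the gap is $\Theta(\log M/\log\log M)$ if rewards are fixed, and $\Theta(\log M)$ if rewards may be correlated with processing times. In terms of the budget alone, the two gaps are $\Theta(\log\log B/\log\log\log B)$ and $\Theta(\log\log B)$. Both were known only to lie between $\Omega(\sqrt{\log\log B})$ and $O(\log\log B)$. Our upper bounds treat the jobs as components of a parametric probabilistic system and evaluate one strategy under several parameter valuations. As a consequence, we improve the polynomial-time approximation ratio for fixed rewards.

## 1 Introduction

*Orienteering* asks for a walk of bounded length that collects as much reward as possible. It is a basic model of vehicle routing and robot planning, and it has constant-factor approximation algorithms [3].

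In applications, the work at each stop takes an uncertain amount of time. *Stochastic orienteering*, introduced by Gupta, Krishnaswamy, Nagarajan and Ravi [9], places a job of random size at each location. Travel and processing are charged to one budget $B$. An optimal *strategy* reacts to the sizes it has observed and may be exponentially large. A *route* fixes the order of the jobs in advance. The *adaptivity gap* is the worst-case ratio between the two optima. It limits every algorithm that outputs a route, as those of [9, 2] do.

If all distances vanish, the problem is the stochastic knapsack problem and the gap is constant [6, 8]. For general metrics, Gupta et al. [9] proved the bound $O(\log\log B)$ and conjectured that the gap is constant as well. Bansal and Nagarajan [2] refuted this with a lower bound of $\Omega(\sqrt{\log\log B})$. They also extended the upper bound to rewards that are correlated with sizes. We are not aware of any later improvement. These results leave open the order of the gap in both models, and whether the two models differ.

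*This work determines the gap in both models and shows that they differ.* Our upper-bound proofs resemble the compositional analysis of parametric probabilistic automata by Mertens, Quatmann and Katoen [14]. They run one strategy under different parameter valuations and factor path probabilities by component. This shows that the projection of a strategy onto a component does not depend on that component's own probabilities. We make each job a component. For every time scale, we then introduce a valuation that changes only the jobs a route could safely process at that scale.

**Example 1.** Consider three jobs on a line, with budget $3$ and start at $0$.

- Job $a$ is at $0$, has reward $1$, and has size $0$ or $2$ with equal probability.
- Job $b$ is at $3$, has reward $2$, and has size $0$.
- Job $c$ is at $-1$, has reward $1$, and has size $0$.

A strategy can process $a$, continue to $b$ if $a$ took no time, and continue to $c$ otherwise. It earns $5/2$ in expectation. No route earns more than $2$.

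**Contributions.** Our results are as follows.

- For fixed rewards, we prove that the gap is $\Theta(\log\log B/\log\log\log B)$, which improves both known bounds. The lower bound holds on a line with unit rewards.
- For correlated rewards, we prove the lower bound $\Omega(\log\log B)$, which matches the upper bound of [2].
- We obtain tight bounds in the number $n$ of jobs: $\Theta(\log n/\log\log n)$ for fixed rewards and $\Theta(\log n)$ for correlated rewards.
- We improve the $O(\log\log B)$ approximation ratio of [9], and we close the gap left open in [1] for separate travel and processing budgets.

Section 2 defines the problem and Section 3 develops strategy projections. Sections 4 and 5 treat fixed and correlated rewards. Section 6 discusses related work and Section 7 concludes. One proof is deferred to Appendix A.

## 2 Preliminaries

We write $\mathbb N=\{0,1,\dots\}$. The logarithm $\log$ has base $2$, and $\ln$ is the natural logarithm.

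**Definition 2 (Instance).** An *instance* consists of a finite set $V$ of *jobs*, a *root* $o$, a distance function $d$ on $V\cup\{o\}$, and a *budget* $B\in\mathbb N$. Distances lie in $\mathbb N$, are symmetric and satisfy the triangle inequality. Distinct jobs may share a location.

Each job $v$ has a random *outcome* $(X_v,R_v)\in\mathbb N\times\mathbb R_{\ge0}$, consisting of its *size* and its *reward*. The outcome has a distribution $\mu_v$ with finite support $\Omega_v$. Outcomes of different jobs are independent. The instance has *fixed rewards* if each $R_v$ is a constant $r_v$. We call the general case *correlated*.

A *history* is a sequence of distinct jobs $v_1,v_2,\dots$ together with their outcomes. With $v_0=o$, put
$$d_t=\sum_{u=1}^{t}d(v_{u-1},v_u),\qquad S_t=\sum_{u=1}^{t}X_{v_u}.$$
Job $v_t$ *starts* at time $d_t+S_{t-1}$. It *pays* its reward if $d_t+S_t\le B$.

**Definition 3 (Strategy, Route).** A *strategy* maps each history to a job not occurring in it, or to *stop*. Its *run* is the random history produced until it stops. Its *value* is the expected total payment. A *route* is a strategy that follows a fixed list of jobs. We write $\mathrm{OPT}$ for the best value of a strategy and $\mathrm{NA}$ for the best value of a route.

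Randomization increases neither optimum. We let strategies stop rather than start a job after time $B$. Hence every run of length $\tau\ge1$ satisfies
$$d_\tau+S_{\tau-1}\le B. \tag{1}$$
By the triangle inequality, a route that visits a subsequence of a history reaches $v_t$ after travelling at most $d_t$.

Let $\rho_t$ be the expected payment of $v_t$, given the history before it. The value of a strategy is $\mathbb E\sum_t\rho_t$. Moreover,
$$\rho_t\le \mathrm{NA}, \tag{2}$$
because the route consisting of $v_t$ alone starts this job no later. In particular, $\mathrm{NA}=0$ implies $\mathrm{OPT}=0$. We assume $\mathrm{NA}>0$ from now on.

**Definition 4 (Adaptivity Gap).** Let $G_{\rm cor}(n,B)$ be the supremum of $\mathrm{OPT}/\mathrm{NA}$ over instances with at most $n$ jobs and budget at most $B$. Let $G_{\rm fix}(n,B)$ be the same supremum over instances with fixed rewards. Our bounds are stated in terms of
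$$M=\max\bigl\{16,\ \min\{n+1,\ 1+\log(B+1)\}\bigr\}.$$

Following [6, 9], we measure a job at scale $s\ge1$ by its truncated mean
$$w_v(s)=\mathbb E\min\{1,X_v/s\}.$$
This quantity is non-increasing in $s$. Let $A\subseteq V$ and $s\in\mathbb N$. If $\sum_{v\in A}X_v>s$, then $\sum_{v\in A}\min\{1,X_v/(s+1)\}\ge1$. Markov's inequality therefore gives
$$\Pr\Bigl(\sum_{v\in A}X_v>s\Bigr)\le\sum_{v\in A}w_v(s+1). \tag{3}$$

## 3 Strategy Projections

An instance can be viewed as a parallel composition in the sense of [14]. One deterministic component keeps the position and the clock. Each job is a further component with a single probabilistic transition, whose probabilities are parameters. A *valuation* $\nu$ assigns a distribution $\nu_v$ on $\Omega_v$ to every job $v$. A strategy only reads histories, so it can be run under any valuation. We write $\Pr^{\nu,\sigma}$ for the resulting measure. Unless stated otherwise, probabilities refer to the given valuation $\mu$.

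**Definition 5 (Projection).** The *projection* $\sigma{\restriction}_v^{\nu}$ of a strategy $\sigma$ onto job $v$ is the probability that $\sigma$ starts $v$ under $\nu$.

The next lemma specializes the cancellation property of projections from [14].

**Lemma 6.** *Let $\sigma$ be a strategy and $\nu$ a valuation.*

1. *If $h$ is a history consistent with $\sigma$, with outcomes $\omega_v$, then the run begins with $h$ with probability $\prod_{v\in h}\nu_v(\omega_v)$.*
2. *The projection $\sigma{\restriction}_v^{\nu}$ does not depend on $\nu_v$. The probability that $v$ is started and has outcome $\omega$ is $\sigma{\restriction}_v^{\nu}\cdot\nu_v(\omega)$.*

*Proof.* The run begins with $h$ exactly if all jobs in $h$ have the recorded outcomes. This proves the first claim. The projection is the sum of these products over all consistent histories $h$ with $\sigma(h)=v$. No such history contains $v$, so $\nu_v$ does not occur in the sum. Appending $v$ with outcome $\omega$ multiplies each term by $\nu_v(\omega)$. ∎

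**Example 7.** For the strategy in Example 1, the projection onto $b$ is $\nu_a(X_a=0)$ and the projection onto $c$ is $\nu_a(X_a=2)$. Neither depends on the valuation of the job onto which we project.

Lemma 6 turns estimates for single jobs into estimates for an arbitrary strategy.

**Theorem 8 (Composition Rule).** *Let $A\subseteq V$. For $v\in A$, let $\varphi_v\colon\Omega_v\to[0,1]$ have mean $\bar\varphi_v$. For a strategy $\sigma$, let $Z$ and $\bar Z$ be the sums of $\varphi_v$ and of $\bar\varphi_v$ over the jobs of $A$ in its run. Then, for every $\lambda\in\mathbb R$,*
$$\mathbb EZ=\mathbb E\bar Z\qquad\text{and}\qquad\mathbb E\exp\bigl(\lambda Z-(e^\lambda-1)\bar Z\bigr)\le1 .$$

*Proof.* By Lemma 6(2), both $\mathbb EZ$ and $\mathbb E\bar Z$ equal $\sum_{v\in A}\sigma{\restriction}_v^{\mu}\cdot\bar\varphi_v$.

For $v\in A$, put $c_v=\mathbb Ee^{\lambda\varphi_v}$. By convexity,
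$$c_v\le1+(e^\lambda-1)\bar\varphi_v\le\exp\bigl((e^\lambda-1)\bar\varphi_v\bigr).$$
Define a valuation by $\nu_v=e^{\lambda\varphi_v}\mu_v/c_v$ for $v\in A$ and $\nu_v=\mu_v$ otherwise. By Lemma 6(1), every run $h$ of $\sigma$ satisfies
$$\frac{\Pr^{\nu,\sigma}(h)}{\Pr^{\mu,\sigma}(h)}=\prod_{v\in A\cap h}\frac{e^{\lambda\varphi_v}}{c_v}\ge\exp\bigl(\lambda Z-(e^\lambda-1)\bar Z\bigr).$$
Multiply by $\Pr^{\mu,\sigma}(h)$ and sum over all runs. ∎

**Remark 9.** Theorem 8 can also be read as a standard exponential supermartingale bound. Martingale estimates of this kind underlie [9, 2]. There they bound the probability of seeing too *little* processing time, which has a tail of order $e^{-k}$. In Section 4, a different choice of $A$ and $\varphi_v$ lets us bound the probability of seeing too *many* large sizes. That tail has order $e^{-k\ln k}$, which is the source of the improvement.

## 4 The Adaptivity Gap for Fixed Rewards

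### 4.1 Upper Bound

**Theorem 10.** *Every instance with fixed rewards satisfies*
$$\mathrm{OPT}\le\Bigl(24+10\,\frac{\ln M}{\ln\ln M}\Bigr)\mathrm{NA}.$$

*Proof.* Fix an optimal strategy and put
$$p_v=\frac{\min\{r_v,\mathrm{NA}\}}{8\,\mathrm{NA}}\le\frac18 .$$
We have $\rho_t\le r_{v_t}$. Together with (2), this gives
$$\mathrm{OPT}\le8\,\mathrm{NA}\cdot\mathbb E\sum_{t}p_{v_t}. \tag{4}$$

Let $m=\lfloor\log(B+1)\rfloor$. For $0\le j\le m$, define the set of jobs that are *safe at scale $j$* by
$$A_j=\{v: w_v(2^j)\le p_v\}.$$
These sets are nested and increasing, so at most $\min\{m+1,n+1\}\le M$ of them are distinct.

For a run of length $\tau$, let $S=S_{\tau-1}$ and $J=\lfloor\log(S+1)\rfloor$. Then $2^J\le S+1<2^{J+1}$, and $J\le m$ by (1).

*Step 1: every run contains little safe reward.* We claim that every run satisfies
$$\sum_{t:\ v_t\in A_J}p_{v_t}\le\frac14 . \tag{5}$$
Suppose that some run violates (5). Since $p_v\le1/8$, it contains a set $A\subseteq A_J$ of jobs with $1/4<\sum_{v\in A}p_v\le3/8$. Consider the route that visits $A$ in the order of this run. By (1), it travels at most $B-S$, where $S$ is now a fixed number. By (3), the sizes of its jobs sum to more than $S$ with probability at most
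$$\sum_{v\in A}w_v(S+1)\le\sum_{v\in A}w_v(2^J)\le\frac38 .$$
Otherwise all its jobs pay. Its value therefore exceeds $\frac58\cdot8\,\mathrm{NA}\cdot\frac14>\mathrm{NA}$, a contradiction.

*Step 2: replacing rewards by functions of the sizes.* For $v\in A_0$, let $\varphi_v$ be the constant $p_v$. For $v\notin A_0$, let $\theta_v$ be the largest power $2^j$ with $j\le m$ and $v\notin A_j$. Then $w_v(\theta_v)>p_v$, and we put
$$\varphi_v=\frac{p_v}{w_v(\theta_v)}\,\min\{1,X_v/\theta_v\}.$$
In both cases $\varphi_v$ takes values in $[0,1]$ and has mean $p_v$.

Let $Z_j$ and $\bar Z_j$ be the sums of $\varphi_v$ and of $p_v$ over the jobs of $A_j$ in the run. If $v\notin A_J$, then $\theta_v\ge2^J>(S+1)/2$, and so $\varphi_v\le2X_v/(S+1)$. Such jobs among $v_1,\dots,v_{\tau-1}$ thus contribute at most $2$ to $\sum_t\varphi_{v_t}$. The last job contributes at most $1$. The first part of Theorem 8 now gives
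$$\mathbb E\sum_tp_{v_t}=\mathbb E\sum_t\varphi_{v_t}\le3+\mathbb EZ_J . \tag{6}$$

*Step 3: one valuation per scale.* Let $\lambda=\ln\ln M>0$. Apply the second part of Theorem 8 to each of the distinct sets $A_j$. The term for the random index $J$ is at most the sum of all these terms, so
$$\mathbb E\exp\bigl(\lambda Z_J-(e^\lambda-1)\bar Z_J\bigr)\le M .$$
By (5), $\bar Z_J\le1/4$ on every run. Jensen's inequality yields
$$\lambda\,\mathbb EZ_J\le\ln M+\frac{e^\lambda-1}{4}\le\frac54\ln M .$$
Substituting this into (6) and (4) proves the theorem. ∎

For fixed rewards, Gupta et al. [9] give a polynomial-time algorithm that computes a route of value $\Omega(\mathrm{NA})$. Theorem 10 compares this route with the adaptive optimum.

**Corollary 11.** *Stochastic orienteering with fixed rewards has a polynomial-time approximation algorithm with ratio $O(\log M/\log\log M)$ against the optimal strategy. In particular, the ratio is $O(\log\log B/\log\log\log B)$.*

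### 4.2 Lower Bound

We adapt the binary tree construction of Bansal and Nagarajan [2]. They use a complete tree and let rewards decay with the number of right turns. We keep only the nodes with few right turns, so that far fewer distinct sizes are needed.

**Theorem 12.** *For every integer $K\ge2$, there is an instance on a line with unit rewards, $n\le K^{4K+2}$ jobs and budget $2^n-1$ such that $\mathrm{OPT}/\mathrm{NA}\ge K/6$.*

*Proof.* The jobs are the binary words of length less than $K^2$ that contain at most $2K$ ones. A word is determined by its length and the positions of its ones, so $n\le K^2(K^2)^{2K}$.

View the words as a tree in which $x0$ is the left child of $x$ and $x1$ is the right child. Number them $0,\dots,n-1$ in in-order: first the left subtree, then the node, then the right subtree. Let $\operatorname{rk}(x)$ be the number of $x$. Let $\operatorname{top}(x)$ be one more than the largest number in the subtree of $x$.

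The root $o$ is the point $0$, and $B=2^n-1$. Job $x$ is located at $2^n-2^{\operatorname{top}(x)}$. Its size is $2^{\operatorname{rk}(x)}$ with probability $1/K$, and $0$ otherwise.

*A good strategy.* Begin with the empty word. After job $x$, go to $x1$ if its size was positive and to $x0$ otherwise. Stop if that word is not a job.

Subtrees are nested, so this strategy only moves to the right. On reaching $x$, it has travelled $B-(2^{\operatorname{top}(x)}-1)$. The positive sizes up to and including $x$ belong to $x$ or to words $y$ such that $y1$ is a prefix of $x$. They are distinct powers of two with exponents at most $\operatorname{rk}(x)<\operatorname{top}(x)$. Their sum is thus at most $2^{\operatorname{top}(x)}-1$, and $x$ pays.

By Markov's inequality, $K^2$ trials with success probability $1/K$ yield at most $2K$ successes with probability at least $1/2$. In that case the strategy processes $K^2$ jobs. Hence $\mathrm{OPT}\ge K^2/2$.

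*Routes.* Consider a route $x_1,x_2,\dots$ and an index $t$. Let $c=\min_{u\le t}\operatorname{top}(x_u)$. On reaching $x_t$, the route has travelled at least $B-(2^c-1)$. So $x_t$ pays only if every $x_u$ with $u\le t$ and $\operatorname{rk}(x_u)\ge c$ has size $0$.

Each remaining $x_u$ with $u\le t$ satisfies $\operatorname{rk}(x_u)\le c-1\le\operatorname{top}(x_u)-1$. Let $z$ be the word with number $c-1$. Then either $x_u=z$, or $z$ lies in the right subtree of $x_u$, so that $x_u1$ is a prefix of $z$. There are at most $2K+1$ such words.

Consequently, $x_t$ pays with probability at most $(1-1/K)^{\max\{0,\,t-2K-1\}}$. Summing over $t$ gives $\mathrm{NA}\le(2K+1)+(K-1)=3K$. ∎

Given large $n$ and $B$, choose the largest $K$ with $K^{4K+2}\le\min\{n,\log(B+1)\}$. Then $K=\Theta(\log M/\log\log M)$. Theorems 10 and 12 give the following.

**Corollary 13.** $G_{\rm fix}(n,B)=\Theta(\log M/\log\log M)$.

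## 5 The Adaptivity Gap for Correlated Rewards

With correlated rewards, the expected payment of a job can depend sharply on its starting time. A route must then keep pace with a strategy throughout the run, and Step 1 above no longer applies. We show that this makes the gap strictly larger.

### 5.1 Upper Bound

The dependence on $B$ in the next theorem is due to Bansal and Nagarajan [2]. We add the dependence on $n$.

**Theorem 14.** *Every instance satisfies $\mathrm{OPT}\le(52+32\ln M)\,\mathrm{NA}$.*

*Proof sketch.* Only $M^2$ scales need to be distinguished. Apply Theorem 8 with $\lambda=-1$ at each of them. This yields a history that carries half of the optimal value, and in which the predecessors of each job have total truncated mean $O(\ln M)$ at the current scale. A random subsequence of this history is a good route. The full proof is in Appendix A. ∎

### 5.2 Lower Bound

The jobs in Theorem 12 each threaten a route at a single scale. We now use jobs that do so at many scales at once.

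Fix an integer $I\ge3$ and put $Q=2^I$. Let $\ell$ be a random *level* in $\{0,\dots,I\}$ with
$$\Pr(\ell\ge i)=2^{-i}\qquad(0\le i\le I).$$
In our instance, an outcome of level $\ell$ raises the scale of the elapsed processing time by $4^\ell$. The strategy then travels a distance proportional to $2^\ell$. Since $\mathbb E2^\ell=(I+2)/2$, it can take about $Q/I$ such steps within distance $Q$.

The following lemma shows that a route gains only $O(Q/I^2)$ within the same distance. Its proof is a discrete form of the energy method of fractal geometry [13].

**Lemma 15.** *Let $j_1,\dots,j_q$ be integers with $\sum_{t<q}\sqrt{|j_{t+1}-j_t|}\le Q$. For $u<t$, put $\kappa(u,t)=\Pr(4^\ell>j_t-j_u)$, and let $L_t=\sum_{u<t}\kappa(u,t)$. Then*
$$\sum_{t=1}^q e^{-L_t}\le\frac{181\,Q}{(I+1)^2}.$$

*Proof.* For $0\le i\le I$, an *$i$-box* is an interval $[c4^i,(c+1)4^i)$ with $c\in\mathbb Z$. Let $N_i\ge1$ be the number of $i$-boxes that contain some $j_t$.

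*Counting boxes.* Put $g_t=|j_{t+1}-j_t|$. Cut the sequence into blocks, starting a new block as soon as the steps since the first element of the current block have total length at least $4^i$. Each block spans less than $4^i$, so it meets at most two $i$-boxes. The steps that complete a block contribute at least $1$ to $\sum_t\min\{1,g_t/4^i\}$. Hence
$$N_i\le2\Bigl(1+\sum_t\min\{1,g_t/4^i\}\Bigr).$$
For any $g\ge0$, splitting the sum at $2^i=\sqrt g$ gives $\sum_{i\ge0}2^i\min\{1,g/4^i\}\le4\sqrt g$. It follows that
$$\sum_{i=0}^I2^iN_i\le2(2Q+4Q)=12Q .$$
By the Cauchy–Schwarz inequality,
$$\sum_{i=0}^I\frac1{2^iN_i}\ge\frac{(I+1)^2}{12Q}. \tag{7}$$

*Counting pairs.* If $j_u$ and $j_t$ share an $i$-box, then $j_t-j_u<4^i$, so $\kappa(u,t)\ge2^{-i}$. Applying this to the least such $i$ gives
$$\kappa(u,t)\ge\frac12\sum_{i:\ j_u,\,j_t\text{ share an }i\text{-box}}2^{-i}. \tag{8}$$

For an integer $k\ge1$, let $U_k=\{t:L_t<k\}$ and $q_k=|U_k|$. The sum of $\kappa(u,t)$ over pairs $u<t$ in $U_k$ is at most $kq_k$. For a box $b$, let $n_b$ be the number of $t\in U_k$ with $j_t\in b$. By (8),
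$$\frac12\sum_{i=0}^I2^{-i}\sum_{i\text{-boxes }b}\frac{n_b(n_b-1)}2\le kq_k .$$
For each $i$ we have $\sum_bn_b=q_k$. Therefore
$$\sum_{i=0}^I2^{-i}\sum_{i\text{-boxes }b}n_b^2\le4kq_k+2q_k\le6kq_k .$$
The inner sum is at least $q_k^2/N_i$, again by Cauchy–Schwarz. With (7), we obtain $q_k\le72kQ/(I+1)^2$. Finally,
$$\sum_te^{-L_t}\le\sum_{k\ge1}e^{-(k-1)}q_k\le\frac{72}{(1-1/e)^2}\cdot\frac{Q}{(I+1)^2}\le\frac{181\,Q}{(I+1)^2}. \qquad∎$$

**Theorem 16.** *For every $I\ge3$, there is an instance with $n\le4\cdot8^I$ and $\log B\le4\cdot8^I$ such that $\mathrm{OPT}/\mathrm{NA}\ge I/1448$.*

*Proof.* Put
$$T=\Bigl\lfloor\frac Q{I+2}\Bigr\rfloor\ge1,\qquad\Delta=2^{Q^2+1},\qquad B=(Q+2)\Delta .$$

*Locations.* The jobs are the pairs $(a,j)$ with $a\le Q$ that can be reached from $(0,0)$ by steps $(2^i,4^i)$ with $0\le i\le I$. Every job satisfies $j\le a^2\le Q^2$. So there are at most $(Q+1)(Q^2+1)\le4Q^3$ jobs, and also $\log B\le4Q^3$.

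Join two jobs that differ by the step $(2^i,4^i)$ by an undirected edge of length $2^i\Delta$. Let $d$ be the shortest-path distance, and place $o$ at $(0,0)$. Traversing an edge changes $a\Delta$ by exactly its length, up or down. Hence $(a,j)$ has distance $a\Delta$ from the root.

*Outcomes.* Let $s_j=2^{j+1}-1$, which is less than $\Delta$ for $j\le Q^2$. Job $(a,j)$ has the *deadline* $\delta=a\Delta+s_j$ and two kinds of outcome.

- With probability $1/(2T)$, the outcome is *exceptional*. The size is $B-\delta>\Delta$ and the reward is $2T$.
- Otherwise, the outcome is *ordinary*. The size is $2^{j+4^\ell}$ for an independent level $\ell$, and the reward is $0$.

The job therefore has expected payment $1$ if it starts by its deadline, and $0$ otherwise.

*A good strategy.* Begin at $(0,0)$. After an ordinary outcome of level $\ell$ at $(a,j)$, go to $(a+2^\ell,j+4^\ell)$ if this is a job. In all other cases, stop.

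On reaching $(a,j)$, the strategy has travelled $a\Delta$. The sizes it has seen are distinct powers of two with exponents at most $j$, so they sum to at most $s_j$. Thus every job it visits starts by its deadline.

The sum of $T$ independent copies of $2^\ell$ has mean at most $Q/2$. It is therefore at most $Q$ with probability at least $1/2$. Independently of the levels, $T$ outcomes are all ordinary with probability at least $1/2$. Hence
$$\mathrm{OPT}\ge\frac T4\ge\frac Q{8(I+2)} .$$

*Routes.* Consider a route of positive value. Cut it after the last job that meets its deadline with positive probability. This preserves its value and leaves a list $(a_1,j_1),\dots,(a_q,j_q)$.

The distance travelled up to the last job is a multiple of $\Delta$. It is at least $a_q\Delta$, and it is less than $(a_q+1)\Delta$ because the deadline can be met. So it equals $a_q\Delta$, and the route traverses edges only in the direction of increasing $a$. In particular, it reaches its $t$-th job after travelling exactly $a_t\Delta$. Subadditivity of the square root gives $\sqrt{j_{t+1}-j_t}\le a_{t+1}-a_t$. Thus $j_1,\dots,j_q$ satisfy the hypothesis of Lemma 15.

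The $t$-th job meets its deadline only if no earlier job has size greater than $s_{j_t}$. An exceptional size always exceeds $s_{j_t}$. An ordinary size of the $u$-th job exceeds $s_{j_t}$ exactly if $4^\ell>j_t-j_u$. By independence, the $t$-th job meets its deadline with probability at most
$$\prod_{u<t}\bigl(1-\kappa(u,t)\bigr)\le e^{-L_t}.$$
Lemma 15 yields $\mathrm{NA}\le181Q/(I+1)^2$. We conclude that
$$\frac{\mathrm{OPT}}{\mathrm{NA}}\ge\frac{(I+1)^2}{1448\,(I+2)}\ge\frac I{1448}. \qquad∎$$

Given large $n$ and $B$, choose the largest $I$ with $4\cdot8^I\le\min\{n,\log B\}$. Theorems 14 and 16 give the following.

**Corollary 17.** $G_{\rm cor}(n,B)=\Theta(\log M)$.

### 5.3 Separate Budgets

In *correlated knapsack orienteering*, travel and processing have separate budgets $D$ and $W$. A job pays if the distance travelled is at most $D$ and the total processing time at its completion is at most $W$. Alemán Espinosa and Swamy [1] proved that the adaptivity gap is $O(\log\log W)$. They also gave the lower bounds $\Omega(\sqrt{\log D})$ and $\Omega(\sqrt{\log\log W})$. Lemma 15 removes both square roots.

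**Corollary 18.** *The adaptivity gap of correlated knapsack orienteering is $\Theta(\log\log W)$ as a function of $W$. As a function of $D$, it is $\Omega(\log D)$.*

*Proof.* Keep $Q$, $T$, $\Delta$ and $s_j$ from Theorem 16. Take jobs $0,\dots,Q^2$ with the metric $\lceil\sqrt{|j-j'|}\,\rceil$ and the root at $0$. Let $D=Q$ and $W=2\Delta$. Give job $j$ the same outcomes as before, except that its exceptional size is $W-s_j>\Delta$. Within the travel budget, it has expected payment $1$ if the earlier sizes sum to at most $s_j$, and $0$ otherwise.

Consider the strategy that moves from $j$ to $j+4^\ell$ after an ordinary outcome, as long as the travel budget permits. As before, it earns at least $T/4$.

Every route of length at most $Q$ satisfies the hypothesis of Lemma 15, which does not require the sequence to be monotone. Its $t$-th job again has expected payment at most $e^{-L_t}$. The gap is therefore at least $I/1448$, where $I=\log D=\Theta(\log\log W)$. The matching upper bound in $W$ is that of [1]. ∎

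## 6 Related Work

Dean, Goemans and Vondrák [6] introduced adaptivity gaps for the stochastic knapsack problem and the use of truncated means to bound them. Gupta, Krishnaswamy, Molinaro and Ravi [8] treated correlated rewards. Guha and Munagala [7] studied bandit problems with metric switching costs and a separate travel budget.

The closest works are those of Gupta et al. [9], Bansal and Nagarajan [2], and Alemán Espinosa and Swamy [1]. From [9, 2] we take the idea of extracting a route from a single run, and the proof of Theorem 14 follows their method. The tree in Theorem 12, with sizes ordered along the tree, comes from [2]. Using a rare large outcome to make early starting times valuable is a known device for correlated rewards; compare [8, 1]. The new ingredients are the reward-dependent safe sets in Theorem 10, the pruning in Theorem 12, and the multi-scale construction in Section 5.2.

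Adaptivity gaps have also been studied for stochastic probing [10, 4], Boolean function evaluation [11] and influence maximization [5]. In probing, the gap is constant for submodular objectives. For maxima of additive objectives it is unbounded, and the lower bounds in [10] likewise use trees in which the strategy branches on rare outcomes. Probing constraints restrict which elements may be examined. In orienteering, feasibility also depends on the observed outcomes.

Strategy projections go back to Segala [16] and were used for assume-guarantee verification by Kwiatkowska et al. [12]. Mertens, Quatmann and Katoen [14] studied how projections depend on parameter valuations and derived a compositional rule for monotonicity. They later considered further forms of uncertainty [15]. Their comparisons involve two valuations that differ in a parameter. We compare the given valuation with a family of valuations, one of which is selected by the run itself.

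## 7 Conclusion

We determined the adaptivity gap of stochastic orienteering up to constant factors, in terms of both the budget and the number of jobs. Correlation between sizes and rewards increases the gap by a factor of order $\log\log M$. For fixed rewards, the polynomial-time algorithm of [9] is optimal up to a constant factor among all algorithms that output a route.

A better approximation ratio therefore requires an adaptive strategy. Whether a constant ratio can be achieved in polynomial time remains open. Our lower bound for correlated rewards uses a graph metric, and we do not know whether it also holds on a line. Another direction is to allow jobs with several internal steps that can be paused and resumed. The projection onto a job is then itself a partial strategy.

## A Omitted Proofs

### A.1 Proofs of Section 5

**Theorem 14 (restated).** *Every instance satisfies $\mathrm{OPT}\le(52+32\ln M)\,\mathrm{NA}$.*

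*Proof.* Fix an optimal strategy $\sigma$. Let $m=\lfloor\log(B+1)\rfloor$ and $K=4+2\ln(2M^2)$. Define the *load* at step $t$ of a run by
$$\Lambda_t=\sum_{u<t}w_{v_u}(S_{t-1}+1).$$
It is determined by the history before $v_t$.

*Grouping the scales.* Call $j,j'\in\{0,\dots,m\}$ equivalent if $\lfloor nw_v(2^j)\rfloor=\lfloor nw_v(2^{j'})\rfloor$ for all jobs $v$. Each of these integers lies in $\{0,\dots,n\}$ and is non-increasing in $j$. So there are at most $\min\{m+1,n^2+1\}\le M^2$ classes. Let $\mathcal J$ contain the largest element of each class.

*Large loads are unlikely.* For $j\in\mathcal J$, put $\varphi_v=\min\{1,X_v/2^j\}$. Let $E_j$ be the event that some prefix of the run satisfies
$$\sum w_v(2^j)>K\qquad\text{and}\qquad\sum\varphi_v<2 .$$
Modify $\sigma$ so that it stops as soon as the first inequality holds. On $E_j$, the run of the modified strategy satisfies both inequalities. Apply Theorem 8 to this strategy with $A=V$ and $\lambda=-1$. Since $1-1/e>1/2$, Markov's inequality gives
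$$\Pr(E_j)\le e^{2-K/2}=\frac1{2M^2}.$$

Suppose that $\Lambda_t>K+1$ for some $t$. Let $j'=\lfloor\log(S_{t-1}+1)\rfloor$, and let $j\in\mathcal J$ represent its class. For every job,
$$w_v(S_{t-1}+1)\le w_v(2^{j'})\le w_v(2^j)+\frac1n .$$
Hence $\sum_{u<t}w_{v_u}(2^j)>K$. Moreover, $\sum_{u<t}\varphi_{v_u}\le S_{t-1}/2^j<2$, because $j\ge j'$. So $E_j$ occurs. By a union bound, a load above $K+1$ occurs with probability at most $1/2$.

*Selecting a history.* Consider a history at which the load first exceeds $K+1$. The expected payment of $\sigma$ from there on is at most $\mathrm{OPT}$. Indeed, another strategy could go directly to the next job and imitate the remainder of $\sigma$, finishing every job no later.

The steps before the first such load therefore contribute at least $\mathrm{OPT}/2$ in expectation. Consequently, there is a history $v_1,\dots,v_q$ with
$$\sum_{t\le q}\rho_t\ge\frac{\mathrm{OPT}}2\qquad\text{and}\qquad\Lambda_t\le K+1\ \text{ for all }t\le q .$$
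From now on, $d_t$, $S_t$ and $\rho_t$ are the fixed numbers of this history.

*Selecting a route.* Keep each $v_t$ independently with probability $1/(2(K+1))$, and visit the kept jobs in order. By (3), the kept predecessors of $v_t$ have total size greater than $S_{t-1}$ with probability at most $\Lambda_t/(2(K+1))\le1/2$. This event is independent of whether $v_t$ is kept and of its outcome.

If the event does not occur and $v_t$ is kept, then $v_t$ starts by time $d_t+S_{t-1}$. Its expected payment is then at least $\rho_t$. Thus some route has value at least
$$\frac{1}{4(K+1)}\sum_{t\le q}\rho_t\ge\frac{\mathrm{OPT}}{8(K+1)} .$$
Finally, $8(K+1)\le52+32\ln M$. ∎
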